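\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

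\title{Multivariate discretized normal approximation\\ with dimension-free constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Hellinger distance, and hence the total variation distance,
between a random vector in $\Z^k$ that admits a Stein coupling and the
discretized normal distribution. The constants are absolute and there is no
logarithmic factor. If smoothness is measured in total variation, as in
dimension one, a logarithm appears, and we show that it is sharp for $k=2$.
We obtain the optimal error $\sqrt k/\sigma$ for Poisson multinomial
distributions, and errors of order $n^{-1/2}$ for joint counts of runs, of
monochrome edges, and of degrees in the Erd\H{o}s--R\'enyi random graph.
\end{abstract}

\section{Introduction and the main result}

Let $S$ be a random vector in $\Z^k$ with mean $\mu$ and invertible covariance
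matrix $\Sigma$. To approximate $\P(S\in A)$ for all sets $A$ at once, one
replaces the normal distribution by $N^d(\mu,\Sigma)$, the law obtained by
rounding each coordinate of an $N(\mu,\Sigma)$ vector to the nearest integer.
The error is measured by $\dtv(P,Q)=\sup_A|P(A)-Q(A)|$. We also use the
Hellinger distance $\dH(P,Q)=\|\sqrt p-\sqrt q\|_2$, where $p,q$ are densities
of $P,Q$. Recall that
\[
\dtv\le \dH\le\sqrt2,
\]
that neither distance increases when a Markov kernel is applied to both laws,
and that $\dH^2$ is jointly convex and at most the relative entropy.

Dependence will be described by the Stein couplings of Chen and R\"ollin
\cite{CR}; see \cite{FR} for the vector form and \cite{BRR} for the remainder.

\begin{deff}
Square-integrable random vectors $(S,S',G)$ in $\R^k$ form a Stein coupling
with square-integrable remainder $R$ if
\begin{equation}\label{coupling}
\E\{G(f(S')-f(S))\}=\E\{(S-\mu+R)f(S)\}
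\end{equation}
for all bounded measurable $f:\R^k\to\R$. If no remainder is mentioned, $R=0$.
We write $D=S'-S$, and $\cF$ denotes any $\sigma$-field containing
$\sigma(G,D)$.
\end{deff}

By truncation, \eqref{coupling} extends to linear $f$, so
$\E GD^T=\Sigma+\E R(S-\mu)^T$. In dimension one the following is known.

\begin{theorem}[Fang \cite{Fa}]\label{fang}
For a Stein coupling with $k=1$ and $\Sigma=\sigma^2$,
\begin{align*}
\dtv(\law(S),N^d(\mu,\sigma^2))\le{}&\frac{2\sqrt{\Var\E(GD|S)}}{\sigma^2}
+\sqrt{\frac\pi8}\frac{\E|GD^2|}{\sigma^3}+\frac{\sqrt{\E G^2D^4}}{\sigma^3}\\
&+\frac1{2\sigma^2}\E\bigl[(|GD^2|+|GD|)\,\dtv(\law(S|\cF),\law(S+1|\cF))\bigr].
\end{align*}
\end{theorem}

Barbour, R\"ollin and Ross \cite{BRR} gave related bounds for translated
Poisson approximation. For $k\ge2$, the general results are those of Barbour,
Luczak and Xia \cite{BLX}, which cover exchangeable pairs, and of Barbour and
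Xia \cite{BX}, which cover local dependence. They give errors of order
$n^{-1/2}\log n$ in typical examples, with factors up to $k^4$ and constants
that depend on the condition number of $\Sigma$. One difficulty is that, for
$k\ge2$, the solution of the Stein equation for a bounded test function need
not have bounded second derivatives.

Our theorem has no logarithm in its Hellinger bounds, and its constants depend
neither on $k$ nor on $\Sigma$. Let $|\cdot|$ denote the Euclidean norm of a
vector and the Hilbert--Schmidt norm of a matrix, let $e_1,\dots,e_k$ be the
standard basis, and write $\bar v=\Sigma^{-1/2}v$. Put
\[
\Gamma=\E(\bar G\bar D^T|S),\qquad \xi=|\bar G||\bar D|,\qquad
\delta=\sqrt{\E|\Gamma-\Id|^2}+\sqrt{\E|\bar R|^2}+\tfrac18|\Sigma^{-1}|,
\]
and define the smoothness coefficients
\begin{align*}
\eta_{\rm H}&=\sum_{j=1}^k\lceil|D_j|\rceil\,\dH(\law(S|\cF),\law(S+e_j|\cF)),\\
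\eta_{\rm TV}&=\sum_{j=1}^k|D_j|\,\dtv(\law(S|\cF),\law(S+e_j|\cF)).
\end{align*}
Let $\ell(t)=t(1+\log(1/t))$ for $0\le t\le1$, and $\ell(t)=1$ for $t>1$.

\begin{theorem}\label{main}
Let $k\ge1$, and let $(S,S',G)$ be a Stein coupling with remainder $R$. Then
\begin{equation}\label{a}
\dH(\law(S),N^d(\mu,\Sigma))\le
7\delta+14\sqrt{\E\xi^2\eta_{\rm H}^2}+3\sqrt{\E\xi\eta_{\rm H}^2}.
\end{equation}
If $G=cD$ for a constant $c>0$, then
\begin{equation}\label{b}
\dH(\law(S),N^d(\mu,\Sigma))\le10\delta+18\sqrt{\E\xi\eta_{\rm H}^2}.
\end{equation}
For every $G$,
\begin{equation}\label{c}
\dtv(\law(S),N^d(\mu,\Sigma))\le5\delta+3\ell(\E\xi\eta_{\rm TV}),
\end{equation}
and for $k=1$ the function $\ell(t)$ may be replaced by $t$.
\end{theorem}

\begin{rem}
For $k=1$, \eqref{c} gives Theorem \ref{fang} up to constants, with the two
moment terms replaced by $\sigma^{-2}$. For integer valued $D$ those terms are
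at least of order $\sigma^{-1}$, because $\E|GD^2|\ge\E GD=\sigma^2$. In high
dimension, \eqref{b} can give the exact order of the error; see Proposition
\ref{pmd}. Our hypotheses are in $L^2$, whereas \cite{BLX,BX} use $L^1$
quantities and third moments, so we do not recover every case treated there.
\end{rem}

One might hope that Theorem \ref{fang} extends to $k\ge2$ as it stands, with
smoothness measured in total variation and no logarithm. This is false, and
$\ell$ is the correct function in \eqref{c}.

\begin{prop}\label{sharp}
Let $k=2$. The couplings below have $R=0$, $\Sigma=n\Id$ and $\Gamma=\Id$, so
that $\delta\le1/n$.
\begin{itemize}
\item[(i)] For every $K$ and all large $n$, there is a Stein coupling with
$|G|\le32n$, $|D|\le2$ and $\dtv(\law(S|\cF),\law(S+e_j|\cF))\le n^{-1/2}$ for
$j=1,2$, such that
\[
\dtv(\law(S),N^d(\mu,\Sigma))\ge Kn^{-1/2}.
\]
\item[(ii)] There is $c>0$ such that, for every small $\varepsilon>0$ and all
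large $n$, some Stein coupling has $\E\xi\eta_{\rm TV}\le\varepsilon$ and
$\dtv(\law(S),N^d(\mu,\Sigma))\ge c\varepsilon\log(1/\varepsilon)$.
\end{itemize}
\end{prop}

In (i), the analogue of each term in Theorem \ref{fang} is at most an absolute
constant times $n^{-1/2}$. A stronger measure of smoothness is therefore
needed. It often costs nothing, because the estimate of R\"ollin and Ross
\cite{RR}, which is the tool used in \cite{Fa}, holds for the Hellinger
distance with the same right-hand side.

\begin{lem}\label{smooth}
Let $V$ be a random vector in $\Z^k$ and let $J\in\Z^k$. Suppose that the
random variables $Q,Q'\ge0$ satisfy $\E Q>0$ and $\E Qf(V+J)=\E Q'f(V)$ for all
bounded $f$. Then
\[
\dH(\law(V),\law(V+J))\le\frac{\sqrt{\Var Q}+\sqrt{\Var Q'}}{\E Q}.
\]
\end{lem}

\begin{proof}
We have $\E Q'=\E Q$. Let $P$ and $P'$ have densities $\E(Q|V)/\E Q$ and
$\E(Q'|V)/\E Q$ with respect to $\law(V)$. Since $|\sqrt t-1|\le|t-1|$, we have
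$\dH(P,\law(V))\le\sqrt{\Var Q}/\E Q$, and likewise for $P'$. By assumption
$P'$ is the translate of $P$ by $J$. Now use the triangle inequality.
\end{proof}

Section \ref{sec2} contains the applications. Theorem \ref{main} is proved in
Section \ref{sec3}. There, bounds on the Stein solution are replaced by an
obstacle decomposition of the kind that Ouyang, Spector and Stockdale
\cite{OSS} used for Riesz transforms. Proposition \ref{sharp} is proved in
Section \ref{sec4}.

\section{Applications}\label{sec2}

The letters $c,C$ denote positive constants, absolute unless stated otherwise,
and $|v|_1=\sum_j|v_j|$.

\subsection{Local dependence}

Let $S=\sum_{i=1}^nX_i$ with $X_i\in\Z^k$. Assume that the $X_i$ have a
dependency graph, that is, two disjoint subfamilies with no edge between them
are independent. Let $A_i$ consist of $i$ and its neighbours, and let
$\cF_i\supset\sigma(X_j:j\in A_i)$.

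\begin{cor}\label{ld}
Suppose that $|X_i|_1\le K$ and that each $A_i$ has at most $m$ elements. Let
$\sigma^2$ be the smallest eigenvalue of $\Sigma$, and put
\[
\kappa=\frac{nmK^2}{\sigma^2},\qquad
\varepsilon^2=\max_i\E\max_j\dH^2(\law(S|\cF_i),\law(S+e_j|\cF_i)).
\]
Then
\[
\dH(\law(S),N^d(\mu,\Sigma))\le
C\Bigl(\frac{\kappa m^{3/2}}{\sqrt n}+\kappa mK\varepsilon+\frac{\sqrt k}{\sigma^2}\Bigr).
\]
\end{cor}

\begin{proof}
Let $I$ be an independent uniform index. Take the usual coupling
$G=-n(X_I-\E X_I)$, $D=-\sum_{j\in A_I}X_j$, and $\cF=\sigma(I,\cF_I)$. Then
$\xi\le2\kappa$ and $\E\eta_{\rm H}^2\le(mK\varepsilon)^2$. Also
$2\kappa\ge\E\xi\ge\tr\Id\ge1$. The matrix $\E(\bar G\bar D^T|X_1,\dots,X_n)$
has mean $\Id$. It is a sum of $n$ terms of norm at most $2\kappa/n$, each
correlated with at most $m^3$ terms. Hence
$\E|\Gamma-\Id|^2\le4\kappa^2m^3/n$, and \eqref{a} gives the result.
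\end{proof}

\subsubsection{Joint counts of runs}

Let $\zeta_1,\dots,\zeta_n$ be independent Bernoulli$(p)$ variables, with
$0<p<1$ and indices modulo $n$. For $1\le a\le k$ let
$S_a=\sum_i\zeta_i\cdots\zeta_{i+a-1}$.

\begin{prop}
For fixed $k$ and $p$, $\dH(\law(S),N^d(\mu,\Sigma))=O(n^{-1/2})$.
\end{prop}

\begin{proof}
For $n\ge2k$, the matrix $\Sigma/n$ does not depend on $n$. It is invertible
because the $S_a$ are multilinear polynomials of distinct positive degrees. In
Corollary \ref{ld}, let $\cF_i$ be generated by $3k-2$ consecutive $\zeta$'s.
Within the remaining positions, let $Q$ be $p$ times the number of occurrences
of the word $01^{a-1}00$, and let $Q'$ be $1-p$ times that of $01^a0$. Changing
one letter turns the first word into the second and adds $J=e_1+\dots+e_a$ to
$S$. So Lemma \ref{smooth} applies given $\cF_i$, with $\E Q$ of order $n$ and
variances $O(n)$. Since this holds for each $a\le k$, we get
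$\varepsilon=O(n^{-1/2})$.
\end{proof}

\subsection{Exchangeable pairs}

Let $(S,S')$ be exchangeable with $\E(D|S)=-\Lambda(S-\mu+R)$, where $\Lambda$
is an invertible matrix. Then \eqref{coupling} holds with
$G=\frac12\Lambda^{-1}D$. Let
\[
\mathcal J=\{J\ne0:\P(D=J)>0\},\qquad Q_J=\P(D=J|S),\qquad
u=\sup_{J\in\mathcal J}\frac{\sqrt{\Var Q_J}}{\E Q_J}.
\]
The following is a counterpart of \cite[Part II, Theorem 1.2]{BLX} without the
factor $\log n$.

\begin{cor}\label{ep}
If each $e_j$ is a sum of at most $m$ elements of $\mathcal J$, then
\[
\dH(\law(S),N^d(\mu,\Sigma))\le
C\Bigl(mu\sqrt{\E(\xi+\xi^2)|D|_1^2}+\sqrt{\E|\bar R|^2}+|\Sigma^{-1}|\Bigr).
\]
\end{cor}

\begin{proof}
Exchangeability gives $\E Q_Jf(S+J)=\E Q_{-J}f(S)$. By Lemma \ref{smooth} and
its proof, $\dH(\law(S),\law(S+e_j))\le2mu$ and
$\dH(\law(S|D=J),\law(S))\le u$ for $J\in\mathcal J$. With $\cF=\sigma(D)$ it
follows that $\eta_{\rm H}\le4mu|D|_1$. Writing $\Gamma$ as a linear
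combination of the $Q_J$, we find
\[
\sqrt{\E|\Gamma-\E\Gamma|^2}\le u\,\E\xi\le u\sqrt{\E\xi^2|D|_1^2}.
\]
Finally, $\E\Gamma-\Id=\E\bar R(S-\mu)^T\Sigma^{-1/2}$ has norm at most
$\sqrt{\E|\bar R|^2}$ by Bessel's inequality. Apply \eqref{a}.
\end{proof}

\subsubsection{Monochrome edges}

Colour the $n$ vertices of an $r$-regular graph independently with $q\ge3$
colours, using positive probabilities $p_1,\dots,p_q$. Let $N_i$ count the
vertices of colour $i$, let $M_i$ count the edges with both ends of colour $i$,
and let $S=(M_1,\dots,M_q,N_1,\dots,N_{q-1})$. The total variation bound in
\cite{BLX} is $O(n^{-1/2}\log n)$.

\begin{prop}
For fixed $r\ge1$ and $p_1,\dots,p_q$,
$\dH(\law(S),N^d(\mu,\Sigma))=O(n^{-1/2})$.
\end{prop}

\begin{proof}
As in \cite{BLX}, resample the colour of a uniform vertex. The conditional
mean increments of $N_i$ and $M_i$ are $p_i-N_i/n$ and $(rp_iN_i-2M_i)/n$. So
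$R=0$ and $n\Lambda$ is a fixed invertible triangular matrix. The law of $D$
does not depend on $n$.

Recolouring a vertex from $q$ to $i$, when all its neighbours have a third
colour, changes only $N_i$. If one neighbour has colour $i$ or $q$ instead,
then $M_i$ or $M_q$ also changes by one. Thus we may take $m=2$. It also
follows that $\Sigma=\frac12\Lambda^{-1}\E DD^T$ is $n$ times a fixed
invertible matrix, so $\xi=O(1)$. Given the colouring, the probability of
$D=J$ is an average of $n$ bounded variables, each correlated with $O(1)$
others. Hence $u=O(n^{-1/2})$, and Corollary \ref{ep} applies.
\end{proof}

\subsubsection{Poisson multinomial distributions}

Let $X_1,\dots,X_n$ be independent with values in $\{e_0,e_1,\dots,e_k\}$,
where $e_0=0$, and let $S=\sum_tX_t$. Let $\sigma^2>0$ be the second smallest
eigenvalue of the covariance matrix of the vector of all $k+1$ counts. By
interlacing, $\sigma^2\ge\sigma_0^2$, where $\sigma_0^2$ is the smallest
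eigenvalue of $\Sigma$.

Valiant and Valiant \cite{VV} bounded $\dtv(\law(S),N^d(\mu,\Sigma))$ by
$Ck^{4/3}\sigma_0^{-1/3}(1+\log n)^{2/3}$. Daskalakis, De, Kamath and Tzamos
\cite{DDKT} obtained $Ck^{7/2}\sigma_0^{-1/10}$. Diakonikolas, Kane and Stewart
\cite{DKS} obtained a bound that is polynomial in $k$ and optimal in $\sigma$
up to logarithms. We determine the optimal order in both parameters.

\begin{prop}\label{pmd}
We have
\[
\dH(\law(S),N^d(\mu,\Sigma))\le C\sqrt k/\sigma.
\]
Conversely, for every $k$ and every integer $m\ge C$ there is an example with
$m/2\le\sigma^2\le2m$ and
$\dtv(\law(S),N^d(\mu,\Sigma))\ge c\min(1,\sqrt k/\sigma)$.
\end{prop}

\begin{proof}
For the upper bound we may assume $k/\sigma^2\le1/24$. The indices $a,b$ range
over $\{0,\dots,k\}$. Put
\[
p_{ta}=\P(X_t=e_a),\qquad c_{ab}=\sum_tp_{ta}p_{tb},\qquad
\rho_{ab}=|\bar e_a-\bar e_b|^2.
\]
Then $\Cov X_t=\sum_{a<b}p_{ta}p_{tb}(e_a-e_b)(e_a-e_b)^T$. By the definition
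of $\sigma$, for real $v_0,\dots,v_k$ with average $v_*$,
\begin{equation}\label{gap}
\cE(v):=\sum_{a<b}c_{ab}\|v_a-v_b\|^2\ge\sigma^2\sum_a\|v_a-v_*\|^2.
\end{equation}
Summing over coordinates extends this to $v_a$ in a Hilbert space. For real
$v$ with $v_0=0$, $\cE$ is the quadratic form of $\Sigma$. Therefore
\begin{equation}\label{res}
\rho_{ab}=\sup_v\frac{(v_a-v_b)^2}{\cE(v)}\le\frac2{\sigma^2},\qquad
\sum_{a<b}c_{ab}\rho_{ab}=k,\qquad
\tr\Sigma^{-1}=\sum_a\rho_{a0}\le\frac{2k}{\sigma^2}.
\end{equation}

\emph{Step 1: three groups.} The matrices $B_t=\Cov\bar X_t$ sum to $\Id$ and
have trace at most $\sigma^{-2}$, so $\sum_t|B_t|^2\le k/\sigma^2$. Assign each
$t$ independently and uniformly to one of three groups $A_1,A_2,A_3$. The mean
of $\sum_i|\sum_{t\in A_i}B_t-\Id/3|^2$ is $\frac23\sum_t|B_t|^2\le1/36$. We
may thus fix the groups so that $T_i=\sum_{t\in A_i}X_t$ satisfies
$\Cov T_i\ge\Sigma/6$ for each $i$.

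\emph{Step 2: entropy.} We claim that the Shannon entropies satisfy
\begin{equation}\label{ent}
\Ent(T_1+T_2)-\Ent(T_2)\le Ck.
\end{equation}
Add to $T_1+T_2$ an independent vector uniform on the unit cube. Since normal
laws maximize differential entropy for a given covariance, \eqref{res} gives
\[
\Ent(T_1+T_2)\le\tfrac12\log\det\bigl(2\pi e(\Sigma+\Id/12)\bigr)
\le\tfrac12\log\det\Sigma+Ck.
\]
Next, for $\theta\in[-\pi,\pi]^k$ put $z_a=e^{\mathrm i\theta_a}$ and $z_0=1$.
Then
\[
|\E e^{\mathrm i\theta\cdot X_t}|^2=1-\sum_{a<b}p_{ta}p_{tb}|z_a-z_b|^2.
\]
Write $\Cov T_2=M^TM$ with $M$ lower triangular and $M_{aa}>0$. We obtain
\[
|\E e^{\mathrm i\theta\cdot T_2}|\le
\exp\bigl(-\tfrac12|M(z_a-1)_{a\ge1}|^2\bigr)
=\prod_{a=1}^k\exp\bigl(-\tfrac12M_{aa}^2|z_a-w_a|^2\bigr),
\]
where $w_a\in\mathbb C$ depends only on $z_1,\dots,z_{a-1}$. For any $w$ we have
$|e^{\mathrm is}-w|\ge|\sin(s-\arg w)|$. So the average of the $a$th factor
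over $\theta_a$ is at most $C/M_{aa}$. Use Fourier inversion and integrate in
the order $\theta_k,\dots,\theta_1$ to get
$\max_x\P(T_2=x)\le C^k(\det\Cov T_2)^{-1/2}$. Hence
$\Ent(T_2)\ge\frac12\log\det\Sigma-Ck$, and \eqref{ent} follows.

\emph{Step 3: smoothness.} Let $T=T_1+T_2$, and let $v_a\in\ell^2(\Z^k)$ be
the square root of the mass function of $T+e_a$. For $t\in A_1$, the mutual
information of $X_t$ and $T$ satisfies
\begin{align*}
I(X_t;T)&\ge\sum_ap_{ta}\,\dH^2(\law(T-X_t+e_a),\law(T))\\
&\ge\sum_{a<b}p_{ta}p_{tb}\,\dH^2(\law(T-X_t+e_a),\law(T-X_t+e_b))
\ge\sum_{a<b}p_{ta}p_{tb}\|v_a-v_b\|^2.
\end{align*}
The second inequality says that a variance in $\ell^2$ is at most the second
moment about any point. The third follows by convolving with $\law(X_t)$.
Since the $X_t$ are independent,
\[
\sum_{t\in A_1}I(X_t;T)\le I\bigl((X_t)_{t\in A_1};T\bigr)=\Ent(T)-\Ent(T_2).
\]
With \eqref{ent} and $\Cov T_1\ge\Sigma/6$, this gives $\cE(v)\le Ck$.

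Repeat the argument for the other two pairs of groups, and concatenate the
three vectors $v_a$ into a vector $\psi_a$. Each $S-X_t$ contains two whole
groups, so for all $t,a,b$,
\begin{equation}\label{psi}
\dH(\law(S-X_t+e_a),\law(S-X_t+e_b))\le\|\psi_a-\psi_b\|,\qquad
\cE(\psi)\le Ck.
\end{equation}
Choose $r$ to minimize $\|\psi_r-\psi_*\|$. By \eqref{gap},
\begin{equation}\label{root}
\sum_a\|\psi_a-\psi_r\|^2\le2\sum_a\|\psi_a-\psi_*\|^2\le Ck/\sigma^2.
\end{equation}

\emph{Step 4: the case $r=0$.} Let $I$ be a uniform index and let the $X_t'$ be
independent copies of the $X_t$. Take $D=X_I'-X_I$, $G=nD/2$ and
$\cF=\sigma(I,X_I,X_I')$. By independence and \eqref{res},
\[
\E|\Gamma-\Id|^2\le\frac14\sum_t\E|\bar X_t'-\bar X_t|^4\le\frac k{\sigma^2},
\]
so $\delta\le C\sqrt k/\sigma$. With $h_a=\|\psi_a-\psi_0\|$, \eqref{psi} gives
\[
\E\xi\eta_{\rm H}^2\le\sum_{a<b}c_{ab}\rho_{ab}(h_a+h_b)^2.
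\]
Let $g_{ab}=e_a^T\Sigma^{-1}e_b$ and $\pi_{ab}=c_{ab}(g_{aa}-g_{ab})$. Then
$c_{ab}\rho_{ab}=\pi_{ab}+\pi_{ba}$ and $\pi_{0b}=0$. Fix $a\ne0$. The identity
$\Sigma\Sigma^{-1}=\Id$ says that $\sum_b\pi_{ab}=1$, and that
$b\mapsto g_{ab}$ is harmonic off $\{0,a\}$ on the connected graph with weights
$c$. Since $g_{a0}=0<g_{aa}$, the maximum principle gives $\pi_{ab}\ge0$. Using
$(h_a+h_b)^2\le8h_a^2+2\|\psi_a-\psi_b\|^2$, we conclude that
\[
\E\xi\eta_{\rm H}^2\le\sum_{a\ne b}\pi_{ab}(h_a+h_b)^2
\le8\sum_ah_a^2+\frac4{\sigma^2}\cE(\psi)\le\frac{Ck}{\sigma^2}.
\]
Now \eqref{b} gives the result.

\emph{Step 5: general $r$.} Let $U_r$ be uniform on the parallelepiped
\[
\Bigl\{\sum_{a\ne r}u_a(e_a-e_r):-\tfrac12\le u_a<\tfrac12\Bigr\},
\]
whose lattice translates tile $\R^k$. Put $P_rw(x)=\E w(x+U_r)$, and let
$\omega$ be the square root of the $N(\mu,\Sigma)$ density. Step 4, with $r$ as
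the omitted category, shows that $\law(S)$ is within Hellinger distance
$C\sqrt k/\sigma$ of the law with mass function $P_r(\omega^2)$ on $\Z^k$. It
remains to compare this law with $N^d(\mu,\Sigma)$, whose mass function is
$P_0(\omega^2)$.

The derivative of $\omega$ along a vector $v$ has $L^2(\R^k)$ norm
$|\bar v|/2$. The Poincar\'e inequality on the cube and Jensen's inequality
give, respectively,
\begin{align*}
\bigl\|\sqrt{P_r(\omega^2)}-P_r\omega\bigr\|_{\ell^2(\Z^k)}^2
&\le\sum_{x\in\Z^k}\Var\omega(x+U_r)\le C\sum_a\rho_{ar},\\
\|P_r\omega-P_rP_0\omega\|_{\ell^2(\Z^k)}^2
&\le\|\omega-P_0\omega\|_{L^2(\R^k)}^2\le\tfrac14\E|\bar U_0|^2\le C\sum_a\rho_{a0}.
\end{align*}
Both bounds are at most $Ck/\sigma^2$, and the same holds with $0$ and $r$
exchanged. Since $P_rP_0=P_0P_r$, the upper bound is proved.

\emph{Step 6: the lower bound.} Let $S$ have independent
Binomial$(4m,\frac14)$ coordinates, and put $s^2=3m/4$. Then $\sigma^2=s^2$ if
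$k\ge2$, and $\sigma^2=2s^2$ if $k=1$. Expanding the characteristic function
gives
\[
\E\sin\frac{S_1-m}s=-\frac{e^{-1/2}}{12s}+O(s^{-2}).
\]
Under $N^d(m,s^2)$ this expectation is zero by symmetry. So for large $m$ the
marginals are at total variation distance at least $c/\sigma$. Both laws are
products, and $\dtv(P^{\otimes k},Q^{\otimes k})\ge c\min(1,\sqrt k\,\dtv(P,Q))$
for all laws $P,Q$; see \cite{Ko}.
\end{proof}

\subsection{Joint degree counts in the Erd\H{o}s--R\'enyi random graph}

Let $S$ list the numbers of vertices of degrees $0,\dots,k-1$ in $G(n,p)$,
where $0<\theta'\le np\le\theta''$. A single count was treated in total
variation in \cite{Fa}. In this subsection, constants depend on
$k,\theta',\theta''$.

\begin{prop}
For $n\ge C$, $\dH(\law(S),N^d(\mu,\Sigma))\le C/\sqrt n$.
\end{prop}

\begin{proof}
Let $\zeta_{xy}$ be the edge indicators. Put $v_a=e_{a+1}$ for $a<k$, $v_a=0$
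for $a\ge k$, and $J_a=v_{a+1}-v_a$. Then $S=\sum_iv_{\deg i}$. Call a
function $Z$ of the graph \emph{stable} if switching any $\zeta_{xy}$ changes
it by at most $C(1+\deg x+\deg y)$. For stable $Z$, the Efron--Stein inequality
gives $\E|Z-\E Z|^2\le Cn^2p\le Cn$.

Choose a uniform vertex $I$, resample all edge indicators at $I$ to obtain
$S'$, and put $G=\mu-nv_{\deg I}$. Given $I$, the vector $G$ is centred and
independent of $S'$, so this is a Stein coupling. The conditional mean of
$GD^T$ given the graph is
\[
\sum_i\Bigl(\frac\mu n-v_{\deg i}\Bigr)
\Bigl(\frac\mu n-v_{\deg i}+\sum_{j\ne i}(p-\zeta_{ij})J_{\deg j-\zeta_{ij}}\Bigr)^T.
\]
The $i$th term has norm at most $C(1+\deg i)$. For $i\notin\{x,y\}$, switching
$\zeta_{xy}$ changes it by at most $C(p+\zeta_{ix}+\zeta_{iy})$. So the sum is
stable, and
\begin{equation}\label{ervar}
\E|\E(GD^T|S)-\Sigma|^2\le Cn.
\end{equation}

Let $A$ consist of $I$ and its neighbours in either graph. Its cardinality
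$|A|$ has bounded moments, and $|D|_1\le2|A|$. Let $\cF$ be generated by $I$,
the resampled indicators, and the original indicators with an end in $A$. Given
$\cF$, the indicators within $A^c$ are independent Bernoulli$(p)$ variables.
Let $B$ be the set of vertices of $A^c$ with no neighbour in $A$. We have
$\E(n-|B|\mid A)\le C|A|$, so by Markov's inequality
\begin{equation}\label{erbad}
\E|A|^4\mathbf 1\{|B|<n/2\}\le C/n.
\end{equation}
Condition on $\cF$ with $|B|\ge n/2$. For $0\le a<k$, counting ordered pairs of
distinct vertices of $B$, put
\begin{align*}
Q&=p\,\#\{(x,y):\zeta_{xy}=0,\ \deg x=a,\ \deg y\ge k\},\\
Q'&=(1-p)\,\#\{(x,y):\zeta_{xy}=1,\ \deg x=a+1,\ \deg y\ge k+1\}.
\end{align*}
Adding the edge $xy$ shows that Lemma \ref{smooth} applies with $J=J_a$. Both
$Q$ and $Q'$ are stable functions of the graph on $A^c$. Given $\zeta_{xy}=0$,
the two degrees are independent Binomial$(|A^c|-2,p)$ variables, so
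$\E(Q|\cF)\ge cn$. Since $v_a=-(J_a+\dots+J_{k-1})$, we obtain, for all $j$,
\begin{equation}\label{ersm}
\dH(\law(S|\cF),\law(S+e_j|\cF))\le C/\sqrt n\qquad\text{on }\{|B|\ge n/2\}.
\end{equation}

By convexity, \eqref{erbad} and \eqref{ersm} give
$\dH(\law(S),\law(S+e_j))\le C/\sqrt n$. For a unit vector $w$, the
Cauchy--Schwarz inequality then yields
\[
|w_j|=\Bigl|\sum_xw\cdot(x-\mu)\{\P(S+e_j=x)-\P(S=x)\}\Bigr|
\le\frac C{\sqrt n}\sqrt{w^T\Sigma w+1}.
\]
Hence $\Sigma\ge cn\Id$ for large $n$, and $\xi\le C|A|$. Now \eqref{ervar}
gives $\delta\le C/\sqrt n$, while \eqref{erbad} and \eqref{ersm} give
$\E(\xi+\xi^2)\eta_{\rm H}^2\le C/n$. Apply \eqref{a}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{An obstacle decomposition}

Let $\gamma$ be the standard normal law on $\R^k$, with density $\varphi$. Let
$\|\cdot\|$ be the norm of $L^2(\gamma)$, and let $H^1,H^2$ be the Gaussian
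Sobolev spaces. Give $E=\R^{k\times k}\times\R^k$ its Euclidean structure, and
put
\[
\cA f=x\cdot\nabla f-\Delta f,\qquad \cD f=(\nabla^2f,\nabla f)\in E,\qquad
K(A,b)=(2A,b).
\]
We use the following standard consequences of the Hermite expansion.
Polynomials are dense in $L^2(\gamma)$ and $H^2$. The self-adjoint operator of
the form $\|\nabla f\|^2$ on $H^1$ is $\cA$, with domain $H^2$. It maps the
polynomials onto the polynomials of mean zero, and for polynomial $f$,
\[
\cD\cA f=(\cA+K)\cD f,\qquad\|\cD f\|=\|\cA f\|.
\]
Hence for $\Phi\in L^2(\gamma;E)$ there is a unique $\cT\Phi\in L^2(\gamma)$ of
mean zero such that
\[
\int(\cT\Phi)\,\cA f\,d\gamma=\int\langle\Phi,\cD f\rangle\,d\gamma
\quad\text{for all polynomials }f.
\]
The map $\cT$ is linear, and $\|\cT\Phi\|\le\|\Phi\|$.

The next lemma is a vector valued Gaussian version of the decomposition in
\cite{OSS}, which has its roots in classical obstacle problems and in
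\cite{BS}. For related dimension-free estimates in Gaussian space, see
\cite{CCLZ,GM}. We claim no novelty for the method, and give a proof of the
form that we need.

\begin{lem}\label{obst}
For $\Phi\in L^2(\gamma;E)$ and $\lambda>0$, there are a Borel set $\Omega$ and
a function $g:\R^k\to E$ such that
\[
|g|\le\lambda,\qquad g=\Phi\text{ and }\cT g=\cT\Phi\text{ a.e.\ on }\Omega^c,\qquad
\lambda\gamma(\Omega)\le\int_\Omega|\Phi|\,d\gamma.
\]
\end{lem}

\begin{proof}
The functional
\[
V\mapsto\int\bigl(\tfrac12|\nabla V|^2+\tfrac12\langle KV,V\rangle
+\lambda|V|-\langle\Phi,V\rangle\bigr)\,d\gamma
\]
is convex, continuous and coercive on $E$-valued $H^1$. Let $V$ minimize it,
and put $\Omega=\{V\ne0\}$. The term $\lambda\int|V|\,d\gamma$ is continuous on
$L^2$. Its subgradients are the functions $g$ with $|g|\le\lambda$ and
$g=\lambda V/|V|$ on $\Omega$. So for one such $g$,
\begin{equation}\label{el}
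(\cA+K)V=\Phi-g
\end{equation}
in the weak sense, and therefore $V\in H^2$. The gradient of a Sobolev function
vanishes a.e.\ on its zero set. Applying this twice, we see that $V$,
$\nabla V$ and $\nabla^2V$ vanish a.e.\ on $\Omega^c$. In particular $g=\Phi$
there.

If $f$ is a polynomial and $h=\cA f$, then
\[
\int\cT(\Phi-g)\,h\,d\gamma=\int\langle V,(\cA+K)\cD f\rangle\,d\gamma
=\int\langle V,\cD h\rangle\,d\gamma.
\]
The outer expressions both vanish for constant $h$. They therefore agree for
all polynomials $h$, and by density for $h\in C_c^\infty$. Integrating by parts
expresses $\cT(\Phi-g)$ as a linear combination, with polynomial coefficients,
of the entries of $V$, $\nabla V$ and $\nabla^2V$. Thus it vanishes a.e.\ on
$\Omega^c$.

Finally, test \eqref{el} against $V_t=V/\sqrt{|V|^2+t}$. Both
$\langle\nabla V,\nabla V_t\rangle$ and $\langle KV,V_t\rangle$ are
nonnegative, so $\int\langle g,V_t\rangle\,d\gamma\le\int\langle\Phi,V_t\rangle\,d\gamma$.
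Letting $t\downarrow0$ gives the last assertion.
\end{proof}

\subsection{From a Stein identity to strong distances}

Lemma \ref{obst} gives no pointwise information about $\cT\Phi$ on $\Omega$.
But if $1+\cT\Phi$ is nonnegative, it is enough to know its integral over
$\Omega$. Positivity plays a similar role in Allard's strong constancy lemma
\cite{Al}.

\begin{prop}\label{key}
Let $P$ be a law on $\R^k$ with density $p$, and let $\Phi:\R^k\to E$. Suppose
that $p/\varphi$ and $|\Phi|/\varphi$ lie in $L^2(\gamma)$, and that
\begin{equation}\label{id}
\int p\,\cA f\,dx=\int\langle\Phi,\cD f\rangle\,dx\quad\text{for all polynomials }f.
\end{equation}
Suppose also that $|\Phi|\le\alpha\sqrt p+\beta$ with $\alpha,\beta\ge0$, and
put $a=(\int\alpha^2dx)^{1/2}$ and $\varepsilon=\int\beta\,dx$. Then
\begin{equation}\label{keyb}
\dH(P,\gamma)\le7a+3\sqrt\varepsilon,\qquad \dtv(P,\gamma)\le5a+3\ell(\varepsilon).
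\end{equation}
If $k=1$, then also $\dtv(P,\gamma)\le3a+3\varepsilon$.
\end{prop}

\begin{proof}
Assume that $a$ and $\varepsilon$ are finite. Put $u=p/\varphi$, and replace
$\Phi,\alpha,\beta$ by $\Phi/\varphi,\alpha/\sqrt\varphi,\beta/\varphi$. All
integrals are now with respect to $\gamma$, and \eqref{id} says that
$u-1=\cT\Phi$. Let
\[
H=\dH(P,\gamma)=\|\sqrt u-1\|,\qquad T=\dtv(P,\gamma)=\int(u-1)_+=\int(1-u)_+.
\]
Put $\beta'=\beta+\alpha(\sqrt u-1)_+$. Since $(\sqrt u-1)_+^2\le(u-1)_+$,
\begin{equation}\label{split}
|\Phi|\le\alpha+\beta',\qquad
\varepsilon':=\int\beta'\le\varepsilon+a\min(H,\sqrt T).
\end{equation}

\emph{The Hellinger bound.} Apply Lemma \ref{obst} with $\lambda=1$, and put
\[
\rho=\cT g,\qquad M=\int_{\Omega^c}|\Phi|^2+\gamma(\Omega).
\]
Then $\|\rho\|^2\le\|g\|^2\le M$. The functions $u-1$ and $\rho$ have mean zero
and agree on $\Omega^c$, so they have the same integral over $\Omega$. Bound
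$(\sqrt u-1)^2$ by $(u-1)^2$ on $\Omega^c$ and by $u+1$ on $\Omega$. As
$\rho\le\rho^2+\frac14$,
\[
H^2\le\int_{\Omega^c}\rho^2+\int_\Omega(\rho+2)
\le\|\rho\|^2+\tfrac94\gamma(\Omega)\le\tfrac{13}4M.
\]
Let $\psi(t)=\max_{0\le s\le1}(2st-s^2)$ for $t\ge0$. Then $\psi(t)=t^2$ for
$t\le1$, $\psi(t)\ge2t-1$, and $\psi(s+t)\le s^2+2t$. By the lemma,
$|\Phi|\le1$ on $\Omega^c$ and $\gamma(\Omega)\le\int_\Omega(2|\Phi|-1)$. Hence
\[
M\le\int\psi(|\Phi|)\le a^2+2\varepsilon'\le a^2+2aH+2\varepsilon.
\]
Solving $H^2\le\frac{13}4(a^2+2aH+2\varepsilon)$ gives
$H\le7a+3\sqrt\varepsilon$.

\emph{The total variation bound.} By \eqref{split}, write $\Phi=\Phi_1+\Phi_2$
with $|\Phi_1|\le\alpha$ and $|\Phi_2|\le\beta'$. Both parts are in
$L^2(\gamma)$. Lemma \ref{obst}, applied to $\Phi_2$ at level $\lambda$, gives
$\gamma(\Omega)\le\varepsilon'/\lambda$ and $\|g\|^2\le\lambda\varepsilon'$. So
\[
\gamma(|\cT\Phi_2|>\lambda)\le\gamma(\Omega)+\|g\|^2/\lambda^2\le2\varepsilon'/\lambda.
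\]
Since $u\ge0$, we have $(1-u)_+\le(\cT\Phi_1)_-+\min(1,|\cT\Phi_2|)$. As
$\cT\Phi_1$ has mean zero and $\ell$ is subadditive,
\[
T\le\frac a2+\int_0^1\min\Bigl(1,\frac{2\varepsilon'}\lambda\Bigr)d\lambda
=\frac a2+\ell(2\varepsilon')\le\frac a2+2\ell(\varepsilon)+\ell(2a\sqrt T).
\]
Now $\ell(t)\le3(t/e)^{2/3}$ for all $t\ge0$. By the inequality of arithmetic
and geometric means, $\ell(2a\sqrt T)\le T/3+4\sqrt3\,a/e$. Rearranging gives
$T\le5a+3\ell(\varepsilon)$.

\emph{The case $k=1$.} For an indicator $h$, the equation $\cA f=h-\int h$ has
a solution with $|f'|\le\sqrt{\pi/2}$ and $|f''|\le2$; see
\cite[Lemma 2.4]{CGS}. By density, \eqref{id} holds for this $f\in H^2$. Thus
$T\le3\int|\Phi|\le3a+3\varepsilon$.
\end{proof}

\subsection{Smoothing the coupling}

Let $U$ be uniform on $\square=[-\frac12,\frac12)^k$ and let $\theta$ be
uniform on $[0,1]$, independent of each other and of everything else. Put
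$Y=\Sigma^{-1/2}(S+U-\mu)$. Rounding maps $S+U$ to $S$ and $N(\mu,\Sigma)$ to
$N^d(\mu,\Sigma)$. It is therefore enough to bound the distances between
$\law(Y)$ and $\gamma$. For $u\in\square$ let
\[
\Xi(u)=\Sigma^{-1/2}\operatorname{diag}\bigl(\tfrac18-\tfrac12u_j^2\bigr)\Sigma^{-1/2}.
\]
Then $0\le\Xi(u)\le\Sigma^{-1}/8$, so $|\Xi(u)|\le|\Sigma^{-1}|/8$. Let
$p(x)=\P(x-S\in\square)$ be the density of $S+U$, and define $\Phi=(A,b)$ by
\begin{align*}
A(x)&=\E\bigl[\bar G\bar D^T\mathbf 1_\square(x-S-\theta D)\bigr]
+\E\bigl[(\Xi(x-S)-\Id)\mathbf 1_\square(x-S)\bigr],\\
b(x)&=-\E\bigl[\bar R\,\mathbf 1_\square(x-S)\bigr].
\end{align*}

\begin{lem}\label{transfer}
If these $p$ and $\Phi$ satisfy $|\Phi|\le\alpha\sqrt p+\beta$, then the
conclusions of Proposition \ref{key} hold for $P=\law(Y)$.
\end{lem}

\begin{proof}
Suppose first that $S$ and $S'$ are bounded, and let $f$ be a polynomial. Apply
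\eqref{coupling} to the components of
$s\mapsto\E\nabla f(\Sigma^{-1/2}(s+U-\mu))$. This gives
\[
\E\,\Sigma^{-1/2}(S-\mu)\cdot\nabla f(Y)
=\E\langle\bar G\bar D^T,\nabla^2f(Y+\theta\bar D)\rangle-\E\,\bar R\cdot\nabla f(Y).
\]
Integration by parts in each $U_j$ gives
$\E\,\bar U\cdot\nabla f(Y)=\E\langle\Xi(U),\nabla^2f(Y)\rangle$. Adding the two
identities and subtracting $\E\Delta f(Y)$, we obtain
\[
\E\cA f(Y)=\int\bigl\langle\Phi(x),(\cD f)(\Sigma^{-1/2}(x-\mu))\bigr\rangle\,dx.
\]
This is \eqref{id} after an affine change of variables, which leaves $a$ and
$\varepsilon$ unchanged. The functions $p$ and $\Phi$ are bounded with compact
support, so Proposition \ref{key} applies. Note that we have not used that
$\mu$ and $\Sigma$ are the moments of $S$.

In general, truncate each coordinate of $S$ and $S'$ at $\pm m$, where $m$ is
an integer, to obtain $S_m$ and $S_m'$. Then $(S_m,S_m',G)$ satisfies
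\eqref{coupling} with the same $\mu$ and with remainder $R+S-S_m$. Keeping
$\Sigma$ fixed, define $p_m$ and $\Phi_m$ accordingly. Since
$|S_m'-S_m|\le|D|$, dominated convergence gives $p_m\to p$ and
$\Phi_m\to\Phi$ in $L^1(dx)$. Also
\[
|\Phi_m|\le\alpha\sqrt{p_m}+\beta+|\Phi_m-\Phi|+\alpha|\sqrt p-\sqrt{p_m}|,
\]
and the last two terms tend to zero in $L^1(dx)$ when $a<\infty$. Apply the
bounded case and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q(x)=\P(x-S\in\square|\cF)$, so that $\E q=p$. We regard functions of $S$
as functions of $x$ by rounding $x$. Since $G$ and $D$ are $\cF$-measurable,
$\E[\bar G\bar D^Tq(x)]=p(x)\Gamma(x)$. Therefore
\begin{equation}\label{Phi}
|\Phi|\le\alpha_0\sqrt p+|B|,\qquad
B(x)=\E\bigl[\bar G\bar D^T\{q(x-\theta D)-q(x)\}\bigr],
\end{equation}
where $\alpha_0=\sqrt p\,(|\Gamma-\Id|+|\E(\bar R|S)|+|\Sigma^{-1}|/8)$ has
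$L^2(dx)$ norm at most $\delta$.

The function $q$ is constant on lattice cubes. So for $|t|\le1$, a shift by
$te_j$ moves $q$ by $2|t|\dtv(\law(S|\cF),\law(S+e_j|\cF))$ in $L^1(dx)$, and
moves $\sqrt q$ by $\sqrt{|t|}\,\dH(\law(S|\cF),\law(S+e_j|\cF))$ in $L^2(dx)$.
Put $W(x)=\sqrt{q(x-\theta D)}-\sqrt{q(x)}$. Breaking $\theta D$ into such
shifts, we get
\begin{equation}\label{shift}
\int|q(x-\theta D)-q(x)|\,dx\le2\theta\eta_{\rm TV},\qquad
\int W^2dx\le\eta_{\rm H}^2.
\end{equation}
The first bound gives $\int|B|\,dx\le\E\xi\eta_{\rm TV}$. Lemma \ref{transfer}
with $\alpha=\alpha_0$ and $\beta=|B|$ proves \eqref{c} and its version for
$k=1$.

Next let $w_i(x)=\E\xi^iW(x)^2$ for $i=1,2$. By \eqref{shift},
$\int w_i\,dx\le\E\xi^i\eta_{\rm H}^2$. Since
$q(x-\theta D)-q(x)=2\sqrt q\,W+W^2$,
\[
|B|\le2|B_1|+w_1,\qquad B_1=\E[\bar G\bar D^T\sqrt q\,W].
\]
The Cauchy--Schwarz inequality gives $|B_1|\le\sqrt{pw_2}$. Lemma
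\ref{transfer} with $\alpha=\alpha_0+2\sqrt{w_2}$ and $\beta=w_1$ proves
\eqref{a}.

Finally, let $G=cD$. For a matrix $M$ with $|M|=1$, we have
$|\langle\bar G\bar D^T,M\rangle|\le\sqrt{c\,\xi}\,|M\bar D|$. Hence
\[
\langle B_1,M\rangle^2\le w_1\E[c|M\bar D|^2q]=w_1p\tr(M\Gamma M^T)
\le w_1p\,(1+|\Gamma-\Id|).
\]
It follows that
\[
2|B_1|\le\sqrt{pw_1}\,(2+|\Gamma-\Id|)
\le2\sqrt{pw_1}+\tfrac12w_1+\tfrac12p|\Gamma-\Id|^2.
\]
Take $\alpha=\alpha_0+2\sqrt{w_1}$ and
$\beta=\frac32w_1+\frac12p|\Gamma-\Id|^2$ in Lemma \ref{transfer}. Since
$7+3/\sqrt2<10$ and $14+3\sqrt{3/2}<18$, this proves \eqref{b}.
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{sec4}

We use Ornstein's non-inequality \cite{Or}. It states that if
$P_0,\dots,P_m$ are linearly independent homogeneous differential operators of
the same order with constant coefficients, then no bound
$\|P_0\Psi\|_1\le C\sum_{i\ge1}\|P_i\Psi\|_1$ holds for all smooth $\Psi$
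compactly supported in the open unit cube. Part (ii) of the next lemma follows
the Riesz product approach of Kazaniecki and Wojciechowski \cite{KW}.

\begin{lem}\label{orn}
For every integer $N\ge1$, each of the following is satisfied by some
$\Psi\in C_c^\infty((0,1)^2)$ whose partial derivatives of order at most three
are bounded by $1/100$:
\begin{itemize}
\item[(i)] $\|\partial_l\partial_i^3\Psi\|_1\le1$ for all $i,l$, and
$\|\partial_1^2\partial_2^2\Psi\|_1\ge N$;
\item[(ii)] $\|\partial_l\partial_i^3\Psi\|_1\le3$ for $i\ne l$,
$\|\partial_1^2\partial_2^2\Psi\|_1\ge N/4$, and
$\|\partial_1^2\partial_2^2\Psi\|_\infty\le2^{N+1}$.
\end{itemize}
\end{lem}

\begin{proof}
It is enough to find a smooth $\Z^2$-periodic $\Psi_0$ that satisfies (i) or
(ii) strictly, with norms taken over the unit square. Indeed, let
$\Psi(y)=\chi(y)m^{-4}\Psi_0(my)$, where $0\le\chi\le1$ is a cutoff with
integral close to $1$. As $m\to\infty$, the derivatives of order at most three
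tend to zero uniformly. Each fourth derivative of $\Psi$ is $\chi(y)$ times
that of $\Psi_0$ at $my$, up to $O(1/m)$. So (i) follows from Ornstein's
theorem.

For (ii), let $w$ be a trigonometric polynomial of period $1$ and mean zero
with $|w|\le1$. For a large integer $L$, put
\[
s_l=w\bigl(L^l(y_1+(-1)^ly_2)\bigr),\qquad M_l=\prod_{i=1}^l(1+s_i),\qquad
Z=\sum_{l=1}^N(-1)^l(M_l-M_{l-1}).
\]
The difference $M_l-M_{l-1}=s_lM_{l-1}$ is a finite sum of exponentials whose
coefficients do not depend on $L$. Their frequencies $(\nu_1,\nu_2)$ have
nonzero coordinates for large $L$, and $\nu_2/\nu_1\to(-1)^l$ as
$L\to\infty$. So there is a trigonometric polynomial $\Psi_0$ with
$\partial_1^3\partial_2\Psi_0=M_N-1$, and, uniformly as $L\to\infty$,
\[
\partial_1\partial_2^3\Psi_0=M_N-1+o(1),\qquad
\partial_1^2\partial_2^2\Psi_0=Z+o(1).
\]
Here $\|M_N-1\|_1\le2$, because $M_N\ge0$ has mean one, and $|Z|<2^N$.

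It remains to bound $\|Z\|_1$ from below. By Weyl's criterion, the $N$
arguments of $w$ become independent and uniform modulo $1$ as $L\to\infty$.
Let $w$ be a Fej\'er mean of high order of the square wave. Then the limit of
$\|Z\|_1$ is as close as we wish to the value of $\E|Z|$ for independent
uniform signs $s_l$. In that model, the first $-1$ occurs at $l$ with
probability $2^{-l}$, and then
\[
|Z|=\Bigl|\sum_{i<l}(-1)^i2^{i-1}+(-1)^{l-1}2^{l-1}\Bigr|\ge2^{l-1}.
\]
Hence $\E|Z|\ge N/2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Fix $\Psi$ as in Lemma \ref{orn}. For (i) let $t=1$. For (ii) let
$t=\tau\sqrt n$, where $\tau=\varepsilon/32$, and let $N$ be the largest
integer with $\tau2^{N+1}\le1/100$. All limits below are taken as
$n\to\infty$.

Let $p_0$ be the mass function of two independent Poisson$(n)$ variables, let
$\mu=(n,n)$, and write $\nabla_ig(x)=g(x-e_i)-g(x)$. On $\Z^2$ define
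\[
\psi(x)=\sqrt n\,\Psi\Bigl(\frac{x-\mu}{\sqrt n}\Bigr),\quad
r=\nabla_1^2\nabla_2^2\psi,\quad
a_i=\frac{x_i-n}n\nabla_i^2\psi-\nabla_i^3\psi,\quad p=p_0+tr.
\]
Summation by parts shows that $a_i$ sums to zero and that $r$ annihilates
polynomials of degree at most two. Uniformly in $y=(x-\mu)/\sqrt n$,
\[
n^{3/2}r=\partial_1^2\partial_2^2\Psi(y)+o(1),\qquad
na_i=y_i\partial_i^2\Psi(y)+\partial_i^3\Psi(y)+o(1).
\]
By Stirling's formula, $np_0\ge1/20$ for $y\in[0,1]^2$ and large $n$. So $|a_i|$
and $t|r|$ are at most $p_0/2$. Thus $p$, $p_0\pm a_i$ and $p_0+2tr$ are mass
functions, and $p$ has mean $\mu$ and covariance $n\Id$. Write $j=3-i$. We have
$(x_i-n)p_0=n\nabla_ip_0$ and $n\nabla_j^2a_i=(x_i-n)r-n\nabla_ir$. Therefore
\begin{equation}\label{disc}
(x_i-n)p=n\nabla_ip+nt\nabla_j^2a_i.
\end{equation}

Define the law of $(G,D,S)$ by the following table, in which $i\in\{1,2\}$ and
$s\in\{-1,1\}$. Let $S'=S+D$ and $\cF=\sigma(G,D)$.
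\[
\begin{array}{c|c|c}
(G,D)&\text{probability of each value}&\text{conditional law of }S\\ \hline
(4ne_i,\ e_i)&1/4&p\\
(-32nts\,e_i,\ e_j)&1/32&p_0+sa_i\\
(16nts\,e_i,\ 2e_j)&1/32&p_0+sa_i\\
(0,0)&1/4&p_0+2tr
\end{array}
\]
Then $S$ has mass function $p$, and $\E G_i(f(S')-f(S))$ equals
\[
n\sum_xp(x)\{f(x+e_i)-f(x)\}+nt\sum_xa_i(x)\{f(x+2e_j)-2f(x+e_j)+f(x)\}.
\]
By \eqref{disc} this is $\E(S_i-n)f(S)$, so we have a Stein coupling. The
second and third rows cancel in $\E(GD^T|S)$, which therefore equals $n\Id$.

Stirling's formula and convergence of Riemann sums give
\begin{equation}\label{norms}
\begin{gathered}
\sqrt n\,\|\nabla_lp_0\|_1\to\sqrt{2/\pi}<0.8,\qquad \|\nabla_lr\|_1=O(1/n),\\
\limsup\sqrt n\,\|\nabla_la_i\|_1\le\|\partial_l\partial_i^3\Psi\|_1+0.02.
\end{gathered}
\end{equation}
Theorem \ref{fang}, applied to each Poisson coordinate with $G=n$ and $D=1$,
gives $\dtv(p_0,N^d(\mu,n\Id))\le C/\sqrt n$ with $C$ absolute. Hence
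\begin{equation}\label{low}
\dtv(\law(S),N^d(\mu,n\Id))\ge
\frac t{2\sqrt n}\bigl(\|\partial_1^2\partial_2^2\Psi\|_1+o(1)\bigr)-\frac C{\sqrt n}.
\end{equation}

In case (i), \eqref{norms} shows that each conditional law in the table is
within total variation distance $n^{-1/2}$ of its unit translates, for large
$n$. Taking $N>2(K+C)$ in \eqref{low} proves (i).

In case (ii), the first row contributes $o(1)$ to $\E\xi\eta_{\rm TV}$ and the
last row contributes nothing. The two middle rows have total probability
$1/4$. On them $\xi=32t$, and by \eqref{norms}
$\eta_{\rm TV}\le\|\nabla_j(p_0+sa_i)\|_1\le3.9/\sqrt n$ for large $n$. Thus
$\E\xi\eta_{\rm TV}\le32\tau=\varepsilon$ for large $n$. The right-hand side of
\eqref{low} is eventually at least $\tau N/10\ge c\varepsilon\log(1/\varepsilon)$.
This proves (ii).
\end{proof}

\end{document}
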